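\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[The nodal locus of sparse discriminants]{On irreducibility of the nodal locus\\ of sparse discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite set of integers whose differences generate $\ZZ$. We show that if $|A|\ge 6$, then the Laurent polynomials with support $A$ and two multiple roots form an irreducible set. This answers a question of Esterov, Vladimirov and Yuran on the singularities of the $A$-discriminant. The main step is arithmetic: an exponential function and a nonconstant fractional linear function agree at no more than five integers, and five is attained. This also gives the exact zero multiplicity of nondegenerate complex linear recurrences of order four with two double roots. We compare $p$-adic valuations of cross-ratios with the product formula, which leaves a few cases that are checked by hand.
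\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A\subset\ZZ$ be a finite set, and let $\CC^A$ be the space of Laurent polynomials
\[
f(t)=\sum_{a\in A}c_at^a .
\]
By a root of $f$ we always mean a root in $\CC^*$. The $A$-discriminant $D_A\subset\CC^A$ is the closure of the set of polynomials with a multiple root \cite{GKZ}. The set $A$ is called \emph{reduced} if its differences generate $\ZZ$, and \emph{doubly reduced} if it stays reduced after any one element is removed.

Suppose that $A$ is doubly reduced and $|A|\ge 6$. Esterov, Vladimirov and Yuran \cite[\S3]{EVY} show that inside the torus $(\CC^*)^A$, and up to higher codimension, the singular locus of $D_A$ consists of two strata of codimension $2$ in $\CC^A$. The cuspidal stratum consists of polynomials with one triple root, and is irreducible. The nodal stratum $D_\times$ consists of polynomials with exactly two double roots and no other multiple roots. They leave open the following question.

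\begin{question}\label{q1}
Is $D_\times$ irreducible for every doubly reduced $A$ with $|A|\ge 6$?
\end{question}

Some bound on $|A|$ is needed: they observe that $D_\times$ can be reducible when $|A|=4$ or $5$. Extra components arise when the four linear conditions for double roots at two points become dependent. Apart from a degenerate case, this means that the ratio $\alpha$ of the two points satisfies $\alpha^a=\mu(a)$ for all $a\in A$, for some M\"obius transformation $\mu\in PGL_2(\CC)$. So we are led to a Diophantine question.

\begin{question}\label{q2}
How many solutions $n\in\ZZ$ can the equation $\alpha^n=\mu(n)$ have?
\end{question}

If $|\alpha|\ne1$, there are at most five solutions, even among real $n$ \cite[\S2]{EVY}. The difficulty is the case $|\alpha|=1$, where there may be infinitely many real solutions.

Question \ref{q2} is a case of the zero multiplicity problem for linear recurrences, whose relation to generalized Vandermonde matrices is discussed in \cite{FS}. Schmidt \cite{S1} bounded the number of zeros of a nondegenerate complex recurrence in terms of its order, and in \cite{S2} he studied the equation $\alpha^n=R(n)$ for rational functions $R$ of any degree. Exact values are rarely known. For example, in order three the maximum is $6$ over $\QQ$ \cite{Be}, while the bound of \cite{BS} over $\CC$ is $61$. Question \ref{q1} calls for the exact value.

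We answer both questions.

\begin{theorem}\label{main}
\begin{enumerate}[\rm 1.]
\item For any $\alpha\in\CC^*$ and $\mu\in PGL_2(\CC)$, the equation $\alpha^n=\mu(n)$ has at most five integer solutions, and five is attained (Theorem \ref{five}).

\item Let $A$ be reduced, $k\ge2$ and $|A|\ge 2k+2$. The polynomials in $(\CC^*)^A$ with two distinct roots of multiplicities at least $k$ and $2$ form an irreducible set of codimension $k$ (Theorem \ref{irred}). In particular, Question \ref{q1} has a positive answer (Corollary \ref{nodal}).

\item A nonzero complex linear recurrence sequence with characteristic polynomial $(X-\lambda_1)^2(X-\lambda_2)^2$, where $\lambda_1\lambda_2\ne0$ and $\lambda_1/\lambda_2$ is not a root of unity, has at most five zeros in $\ZZ$, and five is attained (Corollary \ref{rec}).
\end{enumerate}
\end{theorem}

Part 1 also shows that the equations $\tan n\theta=n\tan\theta$ for different $n\ge2$ have no nontrivial common solutions (Corollary \ref{tan}). Our argument does not classify the five-element solution sets, and it does not treat two roots that both have multiplicity at least $3$; see the end of \S\ref{sec:irr}.

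\section{Preliminaries and known results}

The following form of Descartes' rule is classical. Its use in Proposition \ref{circle} is taken from \cite[\S2]{EVY}.

\begin{lemma}\label{rolle}
Let $U,V$ be real polynomials of degrees at most $d,e$, not both zero, and let $\lambda>0$, $\lambda\ne1$. Then $U(x)+V(x)\lambda^x$ has at most $d+e+1$ real zeros.
\end{lemma}

\begin{proof}
We may assume that $V\ne0$. The $(d+1)$-st derivative is $\lambda^x$ times a nonzero polynomial of degree at most $e$. Now apply Rolle's theorem.
\end{proof}

\begin{definition}
A number $\alpha\in\CC^*$ is \emph{admissible} for $A$ if there is $\mu\in PGL_2(\CC)$ with $\mu(a)=\alpha^a$ for all $a\in A$.
\end{definition}

In this case the numbers $\alpha^a$, $a\in A$, are distinct and have the same cross-ratios as the numbers $a$. Admissibility is preserved by translations of $A$ and by field automorphisms of $\CC$. If $\alpha$ is admissible for $qA$, where $q$ is a nonzero integer, then $\alpha^q$ is admissible for $A$.

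So the upper bound in Theorem \ref{main}(1) says that no number is admissible for a reduced set of six elements. In \S\S2--5 we assume, to get a contradiction, that $\alpha$ is admissible for a reduced set
\[
A=\{0=a_1<a_2<\dots<a_6\}.
\]

\begin{proposition}\label{circle}
The number $\alpha$ is algebraic, and all its conjugates have absolute value $1$.
\end{proposition}

\begin{proof}
Write $\mu=P/Q$ with $\deg P,\deg Q\le1$. The function $|P(x)|^2-|Q(x)|^2|\alpha|^{2x}$ has six real zeros, so $|\alpha|=1$ by Lemma \ref{rolle}. The same holds for every image of $\alpha$ under an automorphism of $\CC$. A transcendental number has images off the unit circle, so $\alpha$ is algebraic.
\end{proof}

Take four elements of $A$, with successive gaps $r,s,t>0$. Comparing cross-ratios, we get
\begin{equation}\label{cross}
\frac{rt}{s(r+s+t)}=\alpha^s\,\frac{(1-\alpha^r)(1-\alpha^t)}{(1-\alpha^s)(1-\alpha^{r+s+t})}.
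\end{equation}
Thus $\alpha$ is a root of
\begin{multline*}
\Phi_{r,s,t}(X)=rt\,(1+X^{r+2s+t})-(r+s)(s+t)(X^s+X^{r+s+t})\\
+s(r+s+t)(X^{r+s}+X^{s+t}).
\end{multline*}

\begin{lemma}\label{four}
The polynomial $\Phi_{r,s,t}$ is divisible by $(X-1)^4$.
\end{lemma}

\begin{proof}
Up to a nonvanishing factor, $\Phi_{r,s,t}(e^{2u})$ equals
\[
rt\sinh(su)\sinh((r+s+t)u)-s(r+s+t)\sinh(ru)\sinh(tu).
\]
This function is even in $u$, and its terms of orders $0$ and $2$ vanish.
\end{proof}

\section{The case of a root of unity}

Rational cross-ratios of roots of unity were studied in \cite{GG}, and the equation $\tan n\theta=n\tan\theta$ with $\theta\in\pi\QQ$ in \cite{Cy}. For six points there is a direct argument.

\begin{proposition}\label{torsion}
The number $\alpha$ is not a root of unity.
\end{proposition}

\begin{proof}
Suppose that $\alpha$ has order $N$. If $\gcd(j,N)=1$, then the conjugate $\alpha^j$ is admissible too. Hence there is $\nu\in PGL_2(\CC)$ with $\nu(\alpha^a)=\alpha^{ja}$ for all $a\in A$.

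If $N$ is odd, take $j=2$. Then $\nu(z)=z^2$ has six solutions, whereas it can have at most three.

If $4\mid N$, take $j=1+N/2$, so that $\nu(\alpha^a)=(-1)^a\alpha^a$. Three elements of $A$ have the same parity, so $\nu(z)=\pm z$ identically. Then all elements of $A$ have the same parity, and $A$ is not reduced.

Finally, let $N=2M$ with $M$ odd, and take $j=M+2$. Then $\nu(\alpha^a)=(-1)^a\alpha^{2a}$. Each of the equations $\nu(z)=\pm z^2$ has at most three solutions, so $A$ has three even and three odd elements. Let $z_1,z_2,z_3$ be the numbers $\alpha^a$ with $a$ even, and $w_1,w_2,w_3$ the numbers $-\alpha^a$ with $a$ odd. These are $M$-th roots of unity. If $\nu(z)=(bz+c)/(dz+e)$, then the $z_i$ and the $w_i$ are the roots of
\[
dX^3+eX^2-bX-c\qquad\text{and}\qquad dX^3-eX^2+bX-c,
\]
respectively. So if $\sigma_1,\sigma_2,\sigma_3$ are the elementary symmetric functions of the $z_i$, those of the $w_i$ are $-\sigma_1,-\sigma_2,\sigma_3$.

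In particular, $\sum z_i+\sum w_i=0$. The Galois automorphism that squares the $M$-th roots of unity turns this into
\[
0=\sum z_i^2+\sum w_i^2=2\sigma_1^2 .
\]
Hence $\sigma_1=0$ and $\sigma_2=\sigma_3\overline{\sigma_1}=0$, so $z_i^3=w_i^3=\sigma_3$. Thus $\alpha^{6a}$ is constant on $A$, and $\alpha^6=1$. As the six numbers $\alpha^a$ are distinct, $N=6$ and $A$ contains one element $b_i$ of each class $i$ modulo $6$. Then
\[
\frac{(b_0-b_3)(b_1-b_4)}{(b_0-b_1)(b_3-b_4)}=\frac{-4\alpha}{(1-\alpha)^2}=4 .
\]
This is impossible, since all four differences on the left are odd.
\end{proof}

\section{The $p$-adic method}\label{sec:padic}

Playing the valuations of $\alpha^n$ against the size of the integer $n$ is a familiar idea in the study of polynomial-exponential equations; compare \cite{S1,S2}. Here it shows that an outer gap of $A$ is exponentially large in terms of the inner gaps, while the product formula shows that it is small.

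Let $d_i=a_{i+1}-a_i$, and set
\[
g=\gcd(d_2,d_3,d_4),\qquad (d_2,d_3,d_4)=(gx,gy,gm),\qquad z=d_5,\qquad \beta=\alpha^g .
\]
Replacing $(A,\alpha)$ by $(a_6-A,\alpha^{-1})$ if necessary, we assume that $x\le m$. Let $D=[\QQ(\alpha):\QQ]$.

\begin{lemma}\label{degree}
We have $\QQ(\alpha)=\QQ(\beta)$ and $\Phi_{x,y,m}(\beta)=0$. The degree $D$ is even, and
\[
D\le x+2y+m-4.
\]
\end{lemma}

\begin{proof}
The M\"obius transformation $\alpha^{-a_2}\mu$ sends the three integers $a_2,a_3,a_4$ into $\QQ(\beta)$, so it is defined over $\QQ(\beta)$. Hence $\alpha^{a-a_2}\in\QQ(\beta)$ for all $a\in A$. Since $A$ is reduced, $\alpha\in\QQ(\beta)$.

Equation \eqref{cross} for $a_2,\dots,a_5$ gives $\Phi_{x,y,m}(\beta)=0$, and the bound on $D$ follows from Lemma \ref{four}. By Propositions \ref{circle} and \ref{torsion}, $\alpha$ has no real conjugates, so $D$ is even.
\end{proof}

By the same two propositions and Kronecker's theorem, $\alpha^{-1}$ is not an algebraic integer. So there are a prime $p$ and a valuation $v$ of $\QQ(\alpha)$ with $v(p)=1$ and $v(\alpha)>0$. Put $W=v(\beta)$.

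\begin{proposition}\label{lower}
The number $W$ is a positive integer, and
\begin{align}
v(xm)&=Wy+v(y)+v(x+y+m),\label{mid}\\
g&\le Wy,\label{gbound}\\
v(z)&\ge Wm+v(m)+v(y+m)-v(y).\label{outer}
\end{align}
\end{proposition}

\begin{proof}
We have $v(1-\alpha^n)=0$ for $n>0$, so \eqref{cross} gives
\begin{equation}\label{val}
v(rt)-v\bigl(s(r+s+t)\bigr)=s\,v(\alpha).
\end{equation}
Apply this to the three quadruples of consecutive elements of $A$. We see that $d_iv(\alpha)\in\ZZ$ for $i=2,3,4$, so $W=gv(\alpha)\in\ZZ$. The middle quadruple gives \eqref{mid}.

Note that $(x+y)(y+m)=xm+y(x+y+m)$. By \eqref{mid}, the coefficient of $X^y$ in $\Phi_{x,y,m}$ therefore has the least valuation among all coefficients. The only term of lower degree is the constant term, whose valuation is strictly larger. So the Newton polygon shows that $\Phi_{x,y,m}$ has exactly $y$ roots of positive valuation. Hence $[\QQ_p(\beta):\QQ_p]\le y$. Since $\alpha\in\QQ_p(\beta)$, we get $v(\alpha)\ge1/y$, which is \eqref{gbound}.

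For the last quadruple, \eqref{val} reads
\[
v(z)=Wm+v(m)-v(y)+v\bigl(g(y+m)+z\bigr).
\]
By \eqref{mid}, $2^y\le m^2$, so $y<2^m$ and $v(y)<m$. Thus $v(z)>v(g(y+m)+z)$. It follows that $v(g(y+m)+z)=v(g(y+m))\ge v(y+m)$, which proves \eqref{outer}.
\end{proof}

\begin{proposition}\label{upper}
We have
\begin{equation}\label{height}
z-gy\le D\log_2\bigl(2(y+m)(gm+z)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $(r,s,t)=(gy,gm,z)$, and consider the integer polynomials
\[
G(X)=\frac1g\Bigl(rt-(r+s)(s+t)X^s+s(r+s+t)X^{r+s}\Bigr),\qquad G^*(X)=X^{r+s}G(1/X).
\]
Then $\Phi_{r,s,t}=g\,(G+X^{s+t}G^*)$, so
\[
\gamma:=G(\alpha)=-\alpha^{s+t}G^*(\alpha).
\]
The outer coefficients of $G$ are positive, and their sum is the absolute value $(y+m)(gm+z)$ of the middle one. Since $|\alpha|=1$ and $\alpha^{r+s}\ne1$, this shows that $\gamma\ne0$. By Proposition \ref{circle}, it also shows that every conjugate of $\gamma$ has absolute value at most $2(y+m)(gm+z)$.

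Let $|\cdot|_{\mathfrak p}$ run over the finite places of $\QQ(\alpha)$, normalized so that a uniformizer has absolute value $1/N(\mathfrak p)$. The two expressions for $\gamma$ give
\[
|\gamma|_{\mathfrak p}\le|\alpha|_{\mathfrak p}^{\,r+s}\quad\text{if }|\alpha|_{\mathfrak p}\ge1,
\qquad
|\gamma|_{\mathfrak p}\le|\alpha|_{\mathfrak p}^{\,s+t}\quad\text{if }|\alpha|_{\mathfrak p}<1 .
\]
The product of those $|\alpha|_{\mathfrak p}$ that are less than $1$ equals $1/c$ for an integer $c\ge2$. By Proposition \ref{circle} and the product formula for $\alpha$, the product of the others is $c$. So the product formula for $\gamma$ gives
\[
1\le c^{\,r-t}\bigl(2(y+m)(gm+z)\bigr)^D,
\]
and \eqref{height} follows.
\end{proof}

\section{The five solutions theorem}

\begin{theorem}\label{five}
For $\alpha\in\CC^*$ and $\mu\in PGL_2(\CC)$, the equation $\alpha^n=\mu(n)$ has at most five integer solutions. The bound is attained.
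\end{theorem}

For the second statement, note that $(1+\sqrt{-5})^4=-4(1+4\sqrt{-5})$. Hence
\begin{equation}\label{example}
\left(\frac{1+\sqrt{-5}}{1-\sqrt{-5}}\right)^{n}=\frac{1+n\sqrt{-5}}{1-n\sqrt{-5}}\qquad\text{for } n=0,\pm1,\pm4 .
\end{equation}

To prove the first statement, we show that the conditions of \S\ref{sec:padic} are incompatible. The ratio of the left side of \eqref{height} to the right side increases with $z$. So it is enough to contradict \eqref{height} after replacing $z$ by a lower bound $z_0$, and $m,y,g,D$ by upper bounds.

We will use one more observation. If $p\mid y$, then by \eqref{mid} and $\gcd(x,y,m)=1$, exactly one of $x,m$ is divisible by $p$, and that one is at least $2^{Wy+1}\ge8$.

\subsection{The case $m\ge8$}

First suppose that $p\nmid y$ or $p\mid m$. Then \eqref{outer} gives $z\ge z_0:=2^{m+1}$. Indeed, if $p\nmid y$, then either $p\ge3$, or $p=2$ and $m(y+m)$ is even. If $p$ divides both $y$ and $m$, then $v(m)>v(y)$ by \eqref{mid}.

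By \eqref{mid} and \eqref{gbound}, we have $g,y\le Wy\le2\log_2m\le m-2$, so $D\le4m-8$. Also $m^2\le z_0/8$, so
\[
2(y+m)(gm+z_0)\le9m\cdot2^m\le2^{2m-1}.
\]
Thus \eqref{height} implies $7\cdot2^{m-2}\le(4m-8)(2m-1)$. For $m=8$ this reads $448\le360$, and it fails for all larger $m$ as well.

Now suppose that $p\mid y$ and $p\nmid m$. Then $m>x\ge2^{Wy+1}\ge4Wy\ge 8$. Hence $m\ge9$, $g,y\le m/4$, and $D\le5m/2-5$. By \eqref{outer}, $z\ge2^m/y\ge z_0:=2^{m+2}/m$. We have $gm\le m^2/4\le z_0/10$, so $2(y+m)(gm+z_0)\le11\cdot2^m$. Thus \eqref{height} implies
\[
\frac{2^{m+2}}{m}\le\frac{m^2}{16}+\Bigl(\frac{5m}{2}-5\Bigr)\Bigl(m+\frac72\Bigr).
\]
For $m=9$, the left side exceeds $227$ and the right side is less than $224$. When $m\ge 9$ increases by $1$, the left side is multiplied by at least $9/5$ and the right side by less than $3/2$. So the inequality never holds.

\subsection{The case $m\le7$}

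Here $p\nmid y$. We list the possibilities allowed by \eqref{mid}, and bound $g$ by \eqref{gbound} and $D$ by Lemma \ref{degree}.

If $p\ge3$, then $Wy\le v(xm)\le2$, so $g,y\le2$, and $m\ge3$. If $m=3$, then $p=3$ and $D\le6$. If $m=4$, then $p=x=3$ and $y=1$, so again $D\le6$.

If $p=2$, then $y$ is odd and $Wy\le v(xm)\le4$. There are three cases.
\begin{itemize}
\item $y=1$ and $W\ge2$. Then either $x=m=W=2$, or $m\ge4$.
\item $y=1$ and $W=1$. Then $g=1$ and $v(xm)=1+v(x+m+1)$, which is impossible for $m\le3$. If $m$ is odd, then $x$ is even. Since $D$ is even, we get $D\le6$ for $m=4,5$ and $D\le10$ for $m=6,7$.
\item $y=3$ and $W=1$. Then $(x,m)=(2,4)$ or $(4,6)$.
\end{itemize}

In the last case we need better bounds on $D$. With $u=X+X^{-1}$, we have
\[
X^{-6}\Phi_{2,3,4}(X)=(u-2)^2\bigl(8(u+1)^4-3u-12\bigr).
\]
The last factor is strictly convex, so it has at most two real roots. All conjugates of $\beta$ lie on the unit circle, so $D\le4$. Next,
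\[
\Phi_{4,3,6}(X)=24(1+X^{16})-63(X^3+X^{13})+39(X^7+X^9)
\]
is divisible by $(X-1)^4(X^2+X+1)$, so there $D\le10$.

The table collects the upper bounds for $y,g,D$ and a lower bound $z_0$ given by \eqref{outer}. Its last two columns are the resulting left side of \eqref{height}, and the right side rounded up.
\[
\begin{array}{l|c|ccc|c|cc}
 & m & y & g & D & z_0 & \text{left} & \text{right}\\ \hline
p\ge3 & 3,4 & 2&2&6&81&77&61\\
p\ge3 & 5,6,7 & 2&2&14&243&239&171\\
p=2,\ y=1,\ W\ge2 & 2 & 1&2&2&32&30&16\\
p=2,\ y=1,\ W\ge2 & 4,5,6,7 & 1&4&12&512&508&157\\
p=2,\ y=1,\ W=1 & 4,5 & 1&1&6&64&63&59\\
p=2,\ y=1,\ W=1 & 6,7 & 1&1&10&128&127&111\\
p=2,\ y=3 & 4 & 3&3&4&64&55&41\\
p=2,\ y=3 & 6 & 3&3&10&128&119&114
\end{array}
\]
Every row contradicts \eqref{height}. This proves Theorem \ref{five}.

\subsection{Two consequences}

\begin{corollary}\label{rec}
Let $P,Q$ be complex polynomials of degree at most $1$, not both zero. Let $\lambda_1,\lambda_2\in\CC^*$, with $\lambda_2/\lambda_1$ not a root of unity. Then $P(n)\lambda_1^n+Q(n)\lambda_2^n$ vanishes for at most five integers $n$, and five is attained.
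\end{corollary}

\begin{proof}
If $P$ and $Q$ are linearly dependent, there are at most two zeros. Otherwise, apply Theorem \ref{five} to $\alpha=\lambda_2/\lambda_1$ and $\mu=-P/Q$. In \eqref{example} we have $\alpha+\alpha^{-1}=-4/3$, so that $\alpha$ is not a root of unity.
\end{proof}

\begin{corollary}\label{tan}
Let $l,m,n$ be distinct positive integers, and let $\theta,\kappa$ be real numbers with $\kappa\ne0$. Then $\tan a\theta=\kappa a$ cannot hold for all of $a=l,m,n$. In particular, for distinct $m,n\ge2$, the equations $\tan m\theta=m\tan\theta$ and $\tan n\theta=n\tan\theta$ have no common solution in $(0,\pi/2)$.
\end{corollary}

\begin{proof}
Otherwise $e^{2ia\theta}=(1+i\kappa a)/(1-i\kappa a)$ for $a=\pm l,\pm m,\pm n$.
\end{proof}

\begin{remark}
The equation $\tan n\theta=n\tan\theta$ governs billiard tables with a caustic of constant angle. As we recall, the last statement of Corollary \ref{tan} was conjectured in that setting by Gutkin \cite{Gu}. We do not know whether this symmetric special case has been proved elsewhere, and claim no priority for it.
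\end{remark}

\section{The irreducibility theorem}\label{sec:irr}

Now let $A\subset\ZZ$ be any finite set, and let $k\ge2$. Let $M(\alpha)$ be the $(k+2)\times|A|$ matrix with columns
\[
(1,\,a,\,\dots,\,a^{k-1},\,\alpha^a,\,a\alpha^a)^T,\qquad a\in A.
\]
For $\alpha\ne0,1$, the polynomial $\sum c_at^a$ has roots of multiplicities at least $k$ and $2$ at $\xi$ and $\alpha\xi$ if and only if $(c_a\xi^a)_{a\in A}\in\ker M(\alpha)$.

\begin{proposition}\label{rank}
Let $|A|\ge2k+2$ and $\alpha\in\CC^*$. If $M(\alpha)$ has rank less than $k+2$, then there is $b\in A$ such that $\alpha^a$ is constant on $A\setminus\{b\}$.
\end{proposition}

\begin{proof}
A relation among the rows gives polynomials $P,Q$, not both zero, with $\deg P\le k-1$, $\deg Q\le1$, and $P(a)=Q(a)\alpha^a$ on $A$. Clearly $Q\ne0$. The function $|P(x)|^2-|Q(x)|^2|\alpha|^{2x}$ has at least $2k+2$ real zeros, so $|\alpha|=1$ by Lemma \ref{rolle}.

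This function is then a polynomial of degree at most $2k-2$, so it vanishes identically. Hence $\deg P=\deg Q\le1$. By Theorem \ref{five}, $P/Q$ is constant. So $\alpha^a$ is constant on $A$ away from a possible root of $Q$.
\end{proof}

\begin{theorem}\label{irred}
Let $A$ be reduced, $k\ge2$ and $|A|\ge2k+2$. The set $\Sigma_k$ of polynomials in $(\CC^*)^A$ with two distinct roots of multiplicities at least $k$ and $2$ is irreducible of dimension $|A|-k$.
\end{theorem}

\begin{proof}
Let $Y$ be the variety of triples $(f,\xi,\alpha)$ such that $f\in(\CC^*)^A$, $\alpha\ne0,1$, and $f$ has roots of multiplicities at least $k$ and $2$ at $\xi$ and $\alpha\xi$. The projection $Y\to\Sigma_k$ is surjective with finite fibers. So it suffices to show that $Y$ is irreducible of dimension $|A|-k$.

Let $E$ be the finite set of $\alpha\ne1$ for which $\alpha^a$ takes a constant value $\gamma$ on some $A\setminus\{b\}$. For such $\alpha$ we have $\alpha^b\ne\gamma$, since $A$ is reduced. Therefore
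\[
f(\alpha\xi)-\gamma f(\xi)=c_b\,\xi^b(\alpha^b-\gamma)\ne0
\]
for all $f\in(\CC^*)^A$ and $\xi\in\CC^*$. So no point of $Y$ has $\alpha\in E$.

By Proposition \ref{rank}, $Y$ is thus an open subset of a vector bundle of rank $|A|-k-2$ over the irreducible surface $\CC^*\times(\CC^*\setminus(E\cup\{1\}))$. It remains to see that $Y$ is nonempty. By Lemma \ref{rolle}, any $k+2$ columns of $M(2)$ are independent. As $|A|\ge k+3$, no coordinate vanishes identically on $\ker M(2)$. Hence this kernel meets $(\CC^*)^A$.
\end{proof}

\begin{corollary}\label{nodal}
If $A$ is doubly reduced and $|A|\ge6$, then $D_\times$ is irreducible.
\end{corollary}

\begin{proof}
Take $k=2$. The preimage of $D_\times$ in $Y$ is defined by the condition that $f(t)/\bigl((t-\xi)^2(t-\alpha\xi)^2\bigr)$ has simple roots, all different from $\xi$ and $\alpha\xi$. This condition is open, because the extreme coefficients of $f$ do not vanish. The stratum $D_\times$ is nonempty by \cite[\S3]{EVY}. So it is the image of a nonempty open subset of the irreducible variety $Y$.
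\end{proof}

We end with two questions that our argument does not answer.

\begin{question}
Which five-element sets have an admissible number? Example \eqref{example} is symmetric about its middle element. For five points, Lemma \ref{rolle} no longer forces $|\alpha|=1$, and there are too few inner points for Lemma \ref{degree}.
\end{question}

\begin{question}
Let $P,Q$ be nonzero complex polynomials, and suppose that $\alpha\in\CC^*$ is not a root of unity. Does $P(n)=Q(n)\alpha^n$ always have at most $2(\deg P+\deg Q)+1$ integer solutions? By Lemma \ref{rolle}, this holds unless $\alpha$ is algebraic with all its conjugates on the unit circle.
\end{question}

\end{document}
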